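\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Adelta}{\mathsf\Delta}
\newcommand{\Asigma}{\mathsf\Sigma}
\newcommand{\Alambda}{\mathsf\Lambda}
\newcommand{\Ddelta}{\widehat{\mathsf\Delta}}
\newcommand{\Dsigma}{\widehat{\mathsf\Sigma}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
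\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact values of the critical cardinals of large-scale topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Banakh's discreteness and separation numbers $\Adelta$ and $\Asigma$ are equal to $\non(\M)$, and that their duals are equal to $\cov(\M)$. The value $\non(\M)$ is attained even by a cellular structure: in ZFC there is an inseparated cellular finitary coarse structure on $\w$ of weight $\non(\M)$. For cellular locally finite structures the corresponding value is $\bb$. We also show that every locally finite coarse structure has a cellular finitary substructure with the same Higson corona, that the existence of a large cellular locally finite coarse structure on $\w$ is independent of ZFC, and that $\w$ carries $2^{\cc}$ pairwise non-asymorphic large finitary coarse structures.
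\end{abstract}
\maketitle

\section{Introduction}

This paper determines the cardinal characteristics introduced by Banakh \cite{Ban} as the least weights of indiscrete and of inseparated finitary coarse structures on $\w$. In terms of the permutation group $S_\w$, they are
$$
\begin{aligned}
\Adelta&=\min\{|H|:H\subseteq S_\w\;\wedge\;\forall A\in[\w]^\w\;\exists h\in H\;\;|\{x\in A:x\ne h(x)\in A\}|=\w\},\\
\Asigma&=\min\{|H|:H\subseteq S_\w\;\wedge\;\forall A,B\in[\w]^\w\;\exists h\in H\;\;|h[A]\cap B|=\w\}.
\end{aligned}
$$
Their duals are defined using the set $I_\w$ of involutions with at most one fixed point:
$$
\begin{aligned}
\Ddelta&=\min\{|\A|:\A\subseteq[\w]^\w\;\wedge\;\forall h\in I_\w\;\exists A\in\A\;\;|h[A]\cap A|<\w\},\\
\Dsigma&=\min\{|\A|:\A\subseteq[\w]^\w\;\wedge\;\forall h\in I_\w\;\exists A,B\in\A\;\;|h[A]\cap B|<\w\}.
\end{aligned}
$$
Banakh established the bounds
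$$\max\{\bb,\mathfrak s,\cov(\mathcal N)\}\le\Adelta\le\Asigma\le\non(\M),\qquad \cov(\M)\le\Dsigma\le\Ddelta\le\min\{\dd,\mathfrak r,\non(\mathcal N)\},$$
and asked whether $\Adelta$, $\Asigma$ and $\non(\M)$ can differ. Mart\'inez-Celis and \.Zuchowski \cite{MZ} obtained further lower bounds for $\Adelta$ and upper bounds for $\Ddelta$, related to eventually different reals in compact subsets of $\w^\w$. They showed that the first and the last of the displayed inequalities can be strict.

Less was known about cellular structures, that is, those of asymptotic dimension zero. Let $\Adelta^\circ_\w,\Asigma^\circ_\w,\Alambda^\circ_\w$ be the least weights of indiscrete, inseparated and large cellular finitary coarse structures on $\w$, with the value $\cc^+$ if no such structure exists. Replacing ``finitary'' by ``locally finite'' gives $\Adelta^\circ_{\w_1},\Asigma^\circ_{\w_1},\Alambda^\circ_{\w_1}$. By \cite[Theorem 5.2]{Ban}, $\Adelta^\circ_\w\le\cc$ and $\Alambda^\circ_\w=\cc^+$. The other results of that theorem require one of the hypotheses $\Adelta^\circ_\w=\cc$, $\mathfrak t=\bb$, $\mathfrak t=\dd$. In particular, the existence in ZFC of an inseparated cellular finitary structure, of any weight, was left open.

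Our main result, contained in Theorem~\ref{t:DS} and Corollary~\ref{c:cell}, is that in ZFC
$$
\begin{gathered}
\Adelta=\Asigma=\Adelta^\circ_\w=\Asigma^\circ_\w=\non(\M),\\
\Ddelta=\Dsigma=\cov(\M),\qquad \Adelta^\circ_{\w_1}=\Asigma^\circ_{\w_1}=\bb.
\end{gathered}
$$
The table lists the least weights of coarse structures on $\w$ in all twelve classes. The boxed entries are proved here, and the others come from \cite{Ban}.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccc}
&\text{indiscrete}&\text{inseparated}&\text{large}\\ \hline
\text{locally finite}&\bb&\bb&\dd\\
\text{cellular locally finite}&\boxed{\bb}&\boxed{\bb}&\boxed{\text{existence is independent}}\\
\text{finitary}&\boxed{\non(\M)}&\boxed{\non(\M)}&\cc\\
\text{cellular finitary}&\boxed{\non(\M)}&\boxed{\non(\M)}&\text{none exist}
\end{array}
$$

The paper is arranged as follows; the problem numbers refer to the survey of Banakh and Protasov \cite{STAS}. Section~\ref{s:pre} fixes the terminology. In Section~\ref{s:DS} we compute $\Adelta$, $\Asigma$ and their duals. This answers what remained of Problems 2.3 and 2.5, as well as Problems 2.16 and 2.17. In Section~\ref{s:cell} we construct cellular structures of optimal weight, answering Problems 2.7, 2.8 and 2.10. Section~\ref{s:Higson} extends the construction to arbitrary sets and applies it to Higson coronas (Problem 3.3).

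The last two sections concern large structures. In Section~\ref{s:largecell} we show that $\Alambda^\circ_{\w_1}=\dd$ if there is a $Q$-point, and $\Alambda^\circ_{\w_1}=\cc^+$ if there is no rapid ultrafilter. This answers Problem 2.9, although we do not obtain an exact criterion for $\Alambda^\circ_{\w_1}=\dd$. In Section~\ref{s:large} we remove the hypothesis $\bb=\cc$ from \cite[Theorem 6.1]{Ban} and construct $2^\cc$ large finitary structures, which settles Problem 2.11 in ZFC.

\section{Large-scale preliminaries}\label{s:pre}

We follow \cite{Blass} for cardinal characteristics and \cite{Ban} for coarse spaces. ``Almost all'' means ``all but finitely many''. The increasing enumeration of a set $A\in[\w]^\w$ is denoted by $e_A:\w\to A$, and $f^n$ is the $n$th iterate of a function $f$.

\subsection{Coarse structures} An {\em entourage} on a set $X$ is a reflexive relation $E\subseteq X\times X$. We write $E(x)=\{y:(x,y)\in E\}$ and $E[A]=\bigcup_{x\in A}E(x)$. A {\em coarse structure} is a family $\E$ of entourages that covers $X\times X$ and is closed under compositions, inverses and passing to smaller entourages. Its {\em weight} is the least size of a {\em base}, that is, of a cofinal subfamily. The structure $\E$ is
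\begin{itemize}
\item {\em locally finite} if all the sets $E(x)$, $E\in\E$, $x\in X$, are finite;
\item {\em finitary} if $\sup_{x\in X}|E(x)|<\w$ for each $E\in\E$;
\item {\em cellular} if it has a base of equivalence relations.
\end{itemize}
Two structures are {\em asymorphic} if a bijection carries one onto the other.

Let $\E$ be a locally finite coarse structure on an infinite set $X$. A set $A\subseteq X$ is {\em discrete} if, for each $E\in\E$, almost all $x\in A$ satisfy $A\cap E(x)=\{x\}$. Sets $A,B$ are {\em separated} if $E[A]\cap E[B]$ is finite for each $E\in\E$, and {\em linked} otherwise. The structure $\E$ is
\begin{itemize}
\item {\em indiscrete} if no infinite set is discrete;
\item {\em inseparated} if any two infinite sets are linked;
\item {\em large} if for each infinite $A\subseteq X$ there is $E\in\E$ with $E[A]=X$.
\end{itemize}
We use the results of \cite[\S4]{Ban} that an indiscrete locally finite structure on $\w$ has weight at least $\bb$, and an indiscrete finitary one has weight at least $\Adelta$.

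\begin{lemma}\label{l:sub} A coarse structure $\E$ contained in a cellular finitary coarse structure is itself cellular and finitary.
\end{lemma}

\begin{proof} A symmetric $E\in\E$ lies in an equivalence relation whose classes have at most $n$ points, for some $n\in\w$. Hence the equivalence relation generated by $E$ is the $n$-fold composition $E^n\in\E$.
\end{proof}

\subsection{Tall coarse structures} A {\em graph} on $X$ is a subset of $[X]^2$, and a {\em matching} is a graph with pairwise disjoint edges. A graph $G$ is {\em $\E$-controlled} if $\{(x,y):\{x,y\}\in G\}$ is contained in a member of $\E$.

\begin{definition} A locally finite coarse structure $\E$ on an infinite set $X$ is {\em tall} if every infinite matching on $X$ contains an infinite $\E$-controlled matching.
\end{definition}

Any two infinite sets are joined by an infinite matching, and disjoint subsets of a discrete set are separated. Therefore
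$$\text{tall}\;\Rightarrow\;\text{inseparated}\;\Rightarrow\;\text{indiscrete}.$$

\section{The discreteness and separation numbers and their duals}\label{s:DS}

\begin{theorem}\label{t:DS} $\Adelta=\Asigma=\non(\M)$ and $\Ddelta=\Dsigma=\cov(\M)$.
\end{theorem}

Functions $f,g\in\w^\w$ are {\em eventually different} if $f(n)\ne g(n)$ for almost all $n$. We need two classical facts, due to Bartoszy\'nski and Miller; see \cite[\S2.4]{BJ}.
\begin{itemize}
\item[(E1)] For every $F\subseteq\w^\w$ with $|F|<\non(\M)$, some $g\in\w^\w$ is eventually different from all members of $F$.
\item[(E2)] There is a set $G\subseteq\w^\w$ of size $\cov(\M)$ such that every $f\in\w^\w$ is eventually different from some member of $G$.
\end{itemize}
The next lemma uses Bartoszy\'nski's coding of slaloms by functions \cite[\S2.4]{BJ}. The discrete set is obtained as an orbit of a function avoiding the slaloms, so no bound on that function is needed.

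\begin{lemma}\label{l:code} One can assign a function $f_h\in\w^\w$ to each $h\in S_\w$, and a set $A_g\in[\w]^\w$ to each $g\in\w^\w$, so that $\{x\in A_g:x\ne h(x)\in A_g\}$ is finite whenever $g$ and $f_h$ are eventually different.
\end{lemma}

\begin{proof} Partition $\w$ into sets $J_m$ of size $2m+2$, and fix bijections $c_m:\w^{J_m}\to\{y\in\w:y>m\}$. For $h\in S_\w$ the set
$$\Phi_h(m)=\{y>m:\exists x\le m\;\;(y=h(x)\;\vee\;y=h^{-1}(x))\}$$
has at most $|J_m|$ elements. So we can choose $f_h$ such that, for all $m\in\w$ and $y\in\Phi_h(m)$, the functions $f_h$ and $c_m^{-1}(y)$ agree at some point of $J_m$. For $g\in\w^\w$ let $A_g=\{a_n:n\in\w\}$, where
$$a_0=0\quad\text{and}\quad a_{n+1}=c_{a_n}(g{\restriction}J_{a_n})>a_n.$$

If $g$ and $f_h$ are eventually different, then $c_m(g{\restriction}J_m)\notin\Phi_h(m)$ for almost all $m$. Thus $a_{n+1}\notin\Phi_h(a_n)$ for almost all $n$. For such $n$, the point $a_{n+1}$ differs from $h(a_i)$ and $h^{-1}(a_i)$ for every $i\le n$. Hence $A_g$ contains only finitely many doubletons of the form $\{x,h(x)\}$.
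\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DS}] Let $H\subseteq S_\w$ and $|H|<\non(\M)$. By (E1), some $g$ is eventually different from all $f_h$, $h\in H$. The set $A_g$ shows that $H$ is not a witness for $\Adelta$. So $\non(\M)\le\Adelta$, while $\Adelta\le\Asigma\le\non(\M)$ by \cite[Theorem 3.2]{Ban}.

For $G$ as in (E2), the family $\{A_g:g\in G\}$ gives $\Dsigma\le\Ddelta\le\cov(\M)$. The remaining inequality $\cov(\M)\le\Dsigma$ is stated in \cite[Theorem 7.1]{Ban}. To verify it, note that the fixed-point-free involutions form a perfect Polish subspace of $\w^\w$. For infinite $A,B$, those $h$ for which $h[A]\cap B$ is infinite form a dense $G_\delta$ subset of it. Fewer than $\cov(\M)$ such subsets have a common point.
\end{proof}

\begin{remark} For the poset $\mathbb E^\bullet_\w$ of nontrivial cellular finitary entourages, \cite[Theorem 8.1]{Ban} gives $\Asigma\le{\uparrow}{\downarrow}(\mathbb E^\bullet_\w)\le\non(\M)$ and $\cov(\M)\le{\downarrow}{\uparrow}(\mathbb E^\bullet_\w)\le\Ddelta$. These two characteristics are therefore equal to $\non(\M)$ and $\cov(\M)$, respectively.
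\end{remark}

\section{Critical cardinalities of indiscrete and inseparated cellular spaces}\label{s:cell}

The principal construction of the paper is the following.

\begin{theorem}\label{t:tall} The set $\w$ carries
\begin{enumerate}
\item a tall cellular locally finite coarse structure of weight $\bb$;
\item a tall cellular finitary coarse structure of weight $\non(\M)$.
\end{enumerate}
\end{theorem}

The difficulty is that a union of two matchings may contain arbitrarily long paths. We prevent this by placing the edges inside suitably arranged finite blocks.

Consider a sequence $(\PP_\alpha)_{\alpha<\bb}$, where each $\PP_\alpha$ is an infinite disjoint family of nonempty finite subsets of $\w$, called {\em $\alpha$-blocks}. For a finite set $F\subseteq\bb$, let $R_F$ be the least equivalence relation on $\w$ containing $P\times P$ for all $P\in\bigcup_{\alpha\in F}\PP_\alpha$.

\begin{definition} The sequence $(\PP_\alpha)_{\alpha<\bb}$ is a {\em block system} if
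\begin{itemize}
\item[(B1)] for every $\beta<\bb$ and finite $F\subseteq\beta$, almost all $R_F$-classes meet at most one $\beta$-block;
\item[(B2)] for every infinite matching $M$ on $\w$ there is $\alpha<\bb$ such that infinitely many $\alpha$-blocks contain an edge of $M$.
\end{itemize}
\end{definition}

The proof of Theorem~\ref{t:tall} rests on three lemmas.

\begin{lemma}\label{l:join} Let $R$ be an equivalence relation on $\w$ with finite classes, and let $\PP$ be a disjoint family of nonempty finite sets. Assume that almost all $R$-classes meet at most one member of $\PP$. Then the equivalence relation generated by $R$ and the squares $P\times P$, $P\in\PP$, has finite classes. Almost every one of them is either an $R$-class disjoint from $\bigcup\PP$, or a set $R[P]$, $P\in\PP$, that meets no member of $\PP$ other than $P$.
\end{lemma}

\begin{proof} Call $P\in\PP$ exceptional if $R[P]$ meets another member of $\PP$; that member is then exceptional too. There are finitely many exceptional sets $P$, and the union of the corresponding sets $R[P]$ is finite and saturated for the new relation. All classes outside this union have one of the two stated forms.
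\end{proof}

By induction on $|F|$, it follows that in a block system every $R_F$ has finite classes.

The division into cases in the next proof, and the sets $X_\alpha$ in its first case, are borrowed from Simon's construction of a non-feeble filter with $\bb$ generators; see \cite[\S9]{Blass}.

\begin{lemma}\label{l:system} A block system exists.
\end{lemma}

\begin{proof} {\em Case 1: $\bb<\dd$.} Fix an unbounded $\le^*$-increasing sequence $(f_\alpha)_{\alpha<\bb}$ of increasing functions. It is not dominating, so there is an increasing $h\in\w^\w$ for which all the sets
$$X_\alpha=\{x\in\w:f_\alpha(x)<h(x)\}$$
are infinite. Note that $X_\beta\subseteq^*X_\alpha$ for $\alpha<\beta$. Let $\PP_\alpha$ consist of the intervals $[x,x')$, where $x<x'$ are consecutive points of $X_\alpha$.

Let $F\subseteq\beta$ be finite. Choose $n$ such that each $x\in X_\beta$ with $x\ge n$ belongs to all $X_\alpha$, $\alpha\in F$. For such $x$, the interval $[0,x)$ is a union of $R_F$-classes. Consequently, an $R_F$-class meeting two $\beta$-blocks must meet $[0,n)$. This proves (B1).

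Given an infinite matching $M$, choose finite intervals $K_0<K_1<\cdots$, each containing an edge of $M$. Then $\min K_n\ge n$. If $X_\alpha$ meets $K_n$ at a point $x$, then
$$f_\alpha(n)\le f_\alpha(x)<h(x)\le h(\max K_n).$$
Since the functions $f_\alpha$ have no common $\le^*$-bound, some $X_\alpha$ misses infinitely many $K_n$. Almost all of these intervals lie inside $\alpha$-blocks. As the blocks are finite, (B2) follows.
\smallskip

{\em Case 2: $\bb=\dd$.} Recursively choose a dominating family $(f_\alpha)_{\alpha<\bb}$ of strictly increasing functions such that $f_\alpha(x)>x$ for all $x$, and $f_\alpha^m\le^*f_\beta$ whenever $\alpha<\beta$ and $m\in\w$. Put
$$\PP_\alpha=\big\{[f_\alpha^{2n}(0),f_\alpha^{2n+1}(0)):n\in\w\big\}.$$
For every infinite matching $M$ there is $\alpha$ such that $[x,f_\alpha(x))$ contains an edge of $M$ for almost all $x$. This gives (B2).

We prove (B1) by induction on $|F|$, together with the following assertion for nonempty $F$:
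\begin{itemize}
\item[$(*)$] there is $m\in\w$ such that every $R_F$-class $K$ is finite and $\max K\le f^m_{\max F}(\min K)$.
\end{itemize}
Suppose that $F\subseteq\beta$ is empty or satisfies $(*)$, and write $f=f_\beta$. Almost all $R_F$-classes $K$ satisfy $\max K\le f(\min K)$. If such a class meets $[f^{2n}(0),f^{2n+1}(0))$, then $\max K<f^{2n+2}(0)$, so it meets no later $\beta$-block. Thus (B1) holds for $F$ and $\beta$.

By Lemma~\ref{l:join}, the $R_{F\cup\{\beta\}}$-classes are finite, and almost all of them are $R_F$-classes or sets $R_F[P]$ with $P\in\PP_\beta$. For almost all $P$, the point $x=\min R_F[P]$ satisfies
$$\min P\le f(x),\qquad\max P\le f^2(x),\qquad\max R_F[P]\le f^3(x).$$
Increasing the exponent to accommodate the finitely many remaining classes, we obtain $(*)$ for $F\cup\{\beta\}$.
\end{proof}

Fix a block system. An {\em $\alpha$-selector} is a matching each of whose edges lies in an $\alpha$-block, with at most one edge in each block.

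\begin{lemma}\label{l:bounded} If a graph $G$ is a finite union of selectors, then the sizes of its connected components have a finite upper bound.
\end{lemma}

\begin{proof} We use induction on the number of ordinals $\alpha$ for which $\alpha$-selectors occur in the union, starting from the empty graph. Let $\beta$ be the largest of these ordinals and $F$ the set of the others. Write $G=G'\cup M_1\cup\dots\cup M_m$, where the $M_i$ are $\beta$-selectors and $G'$ is the union of the remaining selectors. By the inductive hypothesis, the components of $G'$ have at most $k$ points, for some $k\in\w$.

Every component of $G$ lies in an $R_{F\cup\{\beta\}}$-class. By (B1) and Lemma~\ref{l:join}, almost every such class meets at most one $\beta$-block, and so contains at most $m$ edges of $M_1\cup\dots\cup M_m$. A component of $G$ inside such a class has at most $(m+1)k$ points. The union of the other classes is finite.
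\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tall}] (1) The equivalence relations generated by $R_F\cup[0,n]^2$, for finite $F\subseteq\bb$ and $n\in\w$, have finite classes and form a directed cover of $\w\times\w$. So they are a base of a cellular locally finite coarse structure of weight at most $\bb$. It is tall by (B2). Being indiscrete, it has weight exactly $\bb$.
\smallskip

(2) Give $[\w]^2$ the discrete topology and fix a nonmeager set $Z\subseteq([\w]^2)^\w$ of size $\non(\M)$. Enumerate each $\PP_\alpha$ without repetitions as $\{P_{\alpha,n}:n\in\w\}$. For $\alpha<\bb$ and $z\in Z$, consider the $\alpha$-selector
$$M_{\alpha,z}=\{z(n):n\in\w,\;z(n)\subseteq P_{\alpha,n}\}.$$
Take all unions of a finite graph with finitely many of these selectors. By Lemma~\ref{l:bounded}, their connectivity relations are a base of a cellular finitary coarse structure $\C$. Its weight is at most $\bb\cdot\non(\M)=\non(\M)$.

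Let $M$ be an infinite matching. By (B2), there are $\alpha<\bb$, an infinite $W\subseteq\w$, and edges $u_n\in M$ with $u_n\subseteq P_{\alpha,n}$ for $n\in W$. The sequences $z$ such that $z(n)=u_n$ for infinitely many $n\in W$ form a dense $G_\delta$ set. This set contains some $z\in Z$, and then $M\cap M_{\alpha,z}$ is infinite. Thus $\C$ is tall. In particular it is indiscrete, so its weight is at least $\Adelta=\non(\M)$.
\end{proof}

\begin{corollary}\label{c:cell} $\Adelta^\circ_\w=\Asigma^\circ_\w=\non(\M)$ and $\Adelta^\circ_{\w_1}=\Asigma^\circ_{\w_1}=\bb$. In particular, $\Adelta^\circ_\w=\w_1<\cc$ in the Cohen model.
\end{corollary}

The result can also be stated for permutation groups.

\begin{corollary} There is a locally finite group $H\subseteq S_\w$ of size $\non(\M)$ such that for all $A,B\in[\w]^\w$ the set $h[A]\cap B$ is infinite for some $h\in H$. No subset of $S_\w$ of smaller cardinality has this property.
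\end{corollary}

\begin{proof} Associate with $M_{\alpha,z}$ the involution that swaps the ends of each of its edges, and let $H$ be generated by these involutions. By Lemma~\ref{l:bounded}, the orbits of a finitely generated subgroup have at most $n$ points, for some $n$. The homomorphisms from this subgroup to $S_n$ separate its elements and are finite in number, so the subgroup is finite. An infinite matching between $A$ and $B$ shares infinitely many edges with some $M_{\alpha,z}$, which provides $h$. The assertions about cardinality follow from Theorem~\ref{t:DS}.
\end{proof}

The next corollary was obtained in \cite[\S5]{Ban} under $\Adelta^\circ_\w=\cc$. As there, we use the ultrafilter perturbations of Petrenko and Protasov.

\begin{corollary} There are $2^\cc$ pairwise non-asymorphic inseparated cellular finitary coarse structures on $\w$.
\end{corollary}

\begin{proof} Let $\C$ be as above. For a free ultrafilter $p$, let $\C_p$ consist of those $E\in\C$ whose non-diagonal pairs lie in $Y\times Y$ for some $Y\notin p$. This coarse structure is cellular by Lemma~\ref{l:sub}. It is tall, because if an infinite matching is split into two infinite parts, then the vertex set of one part is not in $p$.

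Fix an infinite $\C$-controlled matching $M$, and choose a set $A$ consisting of one end of each edge. If $p\ne q$ both contain $A$, take $Y\subseteq A$ in $q\setminus p$. The edges of $M$ meeting $Y$ form a matching controlled by $\C_p$ but not by $\C_q$. So we get $2^\cc$ structures, and each asymorphism class contains at most $\cc$ of them.
\end{proof}

\section{Cellular coarse spaces with a prescribed Higson corona}\label{s:Higson}

A function $f:X\to\mathbb R$ on a locally finite coarse space $(X,\E)$ is {\em slowly oscillating} if, for all $E\in\E$ and $\varepsilon>0$, we have $\operatorname{diam}f[E(x)]<\varepsilon$ for almost all $x$. The bounded slowly oscillating functions determine the {\em Higson compactification} of $X$, whose remainder is the {\em Higson corona}.

\begin{theorem}\label{t:Higson} Every locally finite coarse structure $\E$ on an infinite set $X$ contains a cellular finitary coarse structure with the same discrete sets, the same pairs of separated sets, and the same slowly oscillating functions.
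\end{theorem}

For metrizable structures on $\w$, the assertion about separated sets is due to Protasov; see \cite[Remark 2.13]{STAS}. For countable finitary spaces, a cellular structure with the same Higson compactification was constructed in \cite[\S6]{BPH} under $\Adelta^\circ_\w=\cc$.

\begin{lemma}\label{l:anyset} Every infinite set $X$ carries a tall cellular finitary coarse structure $\C_X$.
\end{lemma}

\begin{proof} Let $\C$ be given by Theorem~\ref{t:tall}(2). Fix a maximal almost disjoint family $\A$ of countably infinite subsets of $X$, and bijections $i_A:\w\to A$ for $A\in\A$. Given a finite $\F\subseteq\A$ and an equivalence relation $C\in\C$, let $G_{\F,C}$ be the union of the complete graphs on the sets
$$Q_K=\{i_A(x):A\in\F,\;x\in K\},\qquad K\text{ a class of }C.$$
These sets have bounded size. Each point lies in at most $|\F|$ of them, and only the finitely many points common to two members of $\F$ can lie in more than one. Hence the components of $G_{\F,C}$ have bounded size. The connectivity relations of the graphs $G_{\F,C}\cup G$, with $G$ finite, are a base of a cellular finitary coarse structure $\C_X$.

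By the maximality of $\A$, every infinite matching has infinitely many distinct edges of the form $\{i_A(x_n),i_B(y_n)\}$ with fixed $A,B\in\A$. Both sequences $(x_n)$ and $(y_n)$ are injective. Passing to a subsequence, we may assume that either $x_n=y_n$ for all $n$, or the pairs $\{x_n,y_n\}$ form a matching. In both cases some equivalence relation $C\in\C$ contains infinitely many pairs $(x_n,y_n)$. The corresponding edges belong to $G_{\{A,B\},C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Higson}] The structure $\E_0=\E\cap\C_X$ is cellular and finitary by Lemma~\ref{l:sub}. Call a graph {\em essential} for a coarse structure if it contains an infinite controlled matching. Since $\C_X$ is tall, $\E$ and $\E_0$ have the same essential graphs.

An infinite graph with finite degrees contains an infinite matching. Therefore, in any locally finite coarse space:
\begin{itemize}
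\item a set $A$ is discrete iff $[A]^2$ is not essential;
\item sets $A,B$ are separated iff $A\cap B$ is finite and $\{\{a,b\}:a\in A,\,b\in B,\,a\ne b\}$ is not essential;
\item a function $f$ is slowly oscillating iff no graph $\{\{x,y\}:|f(x)-f(y)|\ge\varepsilon\}$, $\varepsilon>0$, is essential.
\end{itemize}
So these three notions are the same for $\E$ and $\E_0$.
\end{proof}

Banakh and Protasov proved that every nonempty perfectly normal compact Hausdorff space is the Higson corona of a finitary coarse structure on $\w$; see \cite{BPH} and \cite[Theorem 3.1]{STAS}. Theorem~\ref{t:Higson} now gives the following.

\begin{corollary} Every nonempty perfectly normal (in particular, metrizable) compact Hausdorff space is homeomorphic to the Higson corona of a cellular finitary coarse structure on $\w$.
\end{corollary}

\section{Large cellular locally finite coarse structures}\label{s:largecell}

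A free ultrafilter $p$ on $\w$ is a {\em $Q$-point} if, for each partition of $\w$ into finite sets, some member of $p$ meets each piece at most once. It is {\em rapid} if the family $\{e_X:X\in p\}$ is dominating.

\begin{theorem}\label{t:Q} If there is a $Q$-point, then $\Alambda^\circ_{\w_1}=\dd$. If there is no rapid ultrafilter, then $\Alambda^\circ_{\w_1}=\cc^+$.
\end{theorem}

\begin{proof} Suppose that $\E$ is a large cellular locally finite coarse structure on $\w$. For an equivalence relation $E\in\E$, let $X_E$ be the infinite set of maxima of its classes. If $E\subseteq E'$, then $X_{E'}\subseteq X_E$, and if $[0,n]^2\subseteq E$, then $\min X_E\ge n$. So all the sets $X_E$ belong to one free ultrafilter.

Given $A\in[\w]^\w$, choose an equivalence relation $E\in\E$ with $E[A]=\w$. The $k+1$ classes with the least maxima contain $k+1$ distinct points of $A$, so $e_A(k)\le e_{X_E}(k)$ for all $k$. Hence the ultrafilter is rapid, which proves the second assertion. Since $E$ can be taken from any base of equivalence relations, we also see that $\E$ has weight at least $\dd$.

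Now let $p$ be a $Q$-point. For $X\in p$, let $E_X$ be the equivalence relation with classes $[0,e_X(0)]$ and $(e_X(k),e_X(k+1)]$, $k\in\w$. Observe that $E_X\cup E_Y\subseteq E_{X\cap Y}$. Fix a family $D$ of $\dd$ strictly increasing functions with $f(x)>x$ that is cofinal in $\w^\w$ under the pointwise order.

For $f\in D$ put $J^f_n=[f^n(0),f^{n+1}(0))$. Choose $Y_f\in p$ that misses $J^f_0$, meets each $J^f_n$ at most once, and does so only for indices $n$ of one parity. Then every class of $E_{Y_f}$ contains some $J^f_n$. The relations $E_X$, where $X$ runs over the finite intersections of the sets $Y_f$ and cofinite sets, are a base of a cellular locally finite structure of weight at most $\dd$. For $A\in[\w]^\w$ there is $f\in D$ such that every interval $[x,f(x))$ meets $A$, and then $E_{Y_f}[A]=\w$. So this structure is large.
\end{proof}

$Q$-points exist under CH, while Miller \cite{Miller} proved that there are no rapid ultrafilters in Laver's model.

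\begin{corollary} The existence of a large cellular locally finite coarse structure on $\w$ is independent of ZFC.
\end{corollary}

\begin{problem} Does the existence of such a structure imply the existence of a $Q$-point? Does it follow from the existence of a rapid ultrafilter?
\end{problem}

\section{Large finitary coarse structures on $\w$ in ZFC}\label{s:large}

This section is devoted to the following extension theorem.

\begin{theorem}\label{t:large} Let $\cS_0$ be a finitary coarse structure on $\w$ that is contained in a locally finite coarse structure of weight $<\bb$. For every coarse structure $\R\subseteq\cS_0$ there is a large finitary coarse structure $\E$ on $\w$ such that $\E\cap\cS_0=\R$.
\end{theorem}

For $D\in[\w]^\w$ let $s_D=e_D^{-1}:D\to\w$. For $\D\subseteq[\w]^\w$ and a finitary structure $\R$, let $\R[\D]$ be the finitary coarse structure generated by $\R$ and the graphs of the maps $s_D$, $D\in\D$. Call a family of infinite sets {\em dense} if every infinite subset of $\w$ contains one of its members. If $\D$ is dense, then $\R[\D]$ is large. We shall build a dense $\D$ with $\R[\D]\cap\cS_0=\R$.

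\subsection{Orbits of ultrafilters} It is convenient to describe finitary structures by their orbits on the space $\w^*$ of free ultrafilters, as in \cite{PP}. For $A\subseteq\w$ put $A^*=\{p\in\w^*:A\in p\}$. An injection $g:A\to\w$ induces a homeomorphism $A^*\to g[A]^*$, also denoted by $g$. By a standard consequence of Kat\v etov's theorem \cite{Kat}, partial injections with $g(p)=h(p)$ agree on a member of $p$.

Write $q\prec p$ if $q=g(p)$ for a partial injection $g$ with $g(x)<x$ on $\dom g\in p$. This relation is transitive and irreflexive. Moreover, for partial injections $g,h$ we have $g(p)\prec h(p)$ iff $g<h$ on a member of $p$.

Let $\cS$ be a finitary coarse structure on $\w$. An {\em $\cS$-map} is a partial injection whose graph lies in a member of $\cS$. By edge colouring, every member of $\cS$ is a finite union of $\cS$-maps. Write $p\sim_\cS q$ if $q=g(p)$ for some $\cS$-map $g$. This is an equivalence relation on $\w^*$.

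\begin{lemma}\label{l:dict}
\begin{enumerate}
\item A partial injection $g$ is an $\cS$-map iff $g(p)\sim_\cS p$ for all $p\in(\dom g)^*$.
\item A set $A$ is discrete iff no two distinct points of $A^*$ are equivalent. Sets $A,B$ are separated iff no point of $A^*$ is equivalent to a point of $B^*$.
\item The equivalence relation $\sim_{\cS[\D]}$ is generated by $\sim_\cS$ and the pairs $(p,s_D(p))$, where $D\in\D$ and $p\in D^*$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If the condition holds, then $g$ agrees with an $\cS$-map on a member of each $p\in(\dom g)^*$. By compactness, finitely many of these sets almost cover $\dom g$. The converse is clear.

(2) A set is non-discrete iff some $\cS$-map is a bijection between two of its disjoint infinite subsets. The sets $A,B$ are linked iff some $\cS$-map sends an infinite subset of $A$ into $B$. These conditions translate directly into the stated ones.

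(3) Every member of $\cS[\D]$ is covered by finitely many compositions of $\cS$-maps and maps $s_D^{\pm1}$. So an $\cS[\D]$-map agrees with one such composition on a member of any given ultrafilter on its domain.
\end{proof}

\subsection{Tame sets} A {\em minorant} of an infinite set $A$ is a finite-to-one function $\varphi:A\to\w$ such that every $\cS$-map $g$ satisfies $g(x)\ge\varphi(x)$ for almost all $x\in A\cap\dom g$. The set $A$ is {\em tame} if it is discrete and has a minorant. It is {\em admissible} if it is discrete and $s_A+1$ is a minorant. Every tame set has an admissible subset. We shall use the fact that fewer than $\bb$ finite-to-one functions have a common finite-to-one $\le^*$-lower bound; see \cite[Lemma 6.3]{Ban}.

For infinite sets $C,A$, write $C\le_\cS A$ if some $\cS$-map $g$ sends a cofinite subset of $C$ into $A$. In this case, if $A$ is tame with minorant $\varphi$, then $C$ is tame with a minorant almost equal to $\varphi\circ g$. If $C$ and $A$ are linked, then $C'\le_\cS A$ for some infinite $C'\subseteq C$.

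A family $\G\subseteq[\w]^\w$ is {\em coherent} if for all $C,A\in\G$ the set
$$W_\cS(C,A)=\{p\in C^*:\exists q\in A^*\;\;p\sim_\cS q\}$$
is clopen in $\w^*$.

\begin{lemma}\label{l:atlas} Assume that the $\cS$-tame sets are dense, and let $f\in\w^\w$ be increasing. There is a dense coherent family $\HH$ of tame sets, closed downwards under $\le_\cS$, such that $f\le^*e_C$ for all $C\in\HH$.
\end{lemma}

\begin{proof} The tame sets $A$ having a minorant $\varphi$ with $\varphi(e_A(k))\ge f(2k)$ for all $k$ are dense. Choose a maximal family $\A$ of pairwise separated sets of this kind, and put
$$\HH=\{C\in[\w]^\w:\exists A\in\A\;\;C\le_\cS A\}.$$
This family consists of tame sets and is dense by maximality.

Let $g,g'$ witness $C\le_\cS A$ and $C'\le_\cS A'$, where $A,A'\in\A$. If $A\ne A'$, then $W_\cS(C,C')$ is empty. If $A=A'$, then by discreteness it equals the clopen set $C^*\cap g^{-1}[g'[C']]^*$.

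Finally, almost every point of $C$ has the form $g^{-1}(e_A(k))$ and satisfies $g^{-1}(e_A(k))\ge f(2k)$. Hence $|C\cap[0,f(n))|\le n/2+O(1)$, which gives $e_C(n)\ge f(n)$ for almost all $n$.
\end{proof}

\begin{lemma}\label{l:step} Let $\D$ be a family of pairwise $\cS$-separated $\cS$-admissible sets.
\begin{enumerate}
\item $\R[\D]\cap\cS=\R$ for every coarse structure $\R\subseteq\cS$.
\item If the $\cS$-tame sets are dense, then so are the $\cS[\D]$-tame sets.
\end{enumerate}
\end{lemma}

\begin{proof} The sets $D^*$, $D\in\D$, are disjoint, and their union $U$ meets each $\sim_\cS$-class at most once. For $\R\subseteq\cS$, define a partial map $\sigma_\R$ on $\w^*$ by
$$\sigma_\R(p)=s_D(u)\quad\text{if}\quad p\sim_\R u\in D^*,\;D\in\D.$$
It is a restriction of $\sigma=\sigma_\cS$. Its domain is a union of $\sim_\R$-classes, and it is constant on each of them. It follows that the right-hand side of the next formula is an equivalence relation, and Lemma~\ref{l:dict}(3) gives
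\begin{equation}\label{e:orbit}
p\sim_{\R[\D]}q\iff\exists m,n\in\w\;\;\sigma_\R^m(p)\sim_\R\sigma_\R^n(q),
\end{equation}
where both iterates are required to be defined. By admissibility, $\sigma(p)\prec q$ whenever $q\sim_\cS p\in\dom\sigma$. Hence $\sigma^n(p)\prec q$ for all such $q$ and all $n\ge1$ for which the iterate is defined. In particular,
\begin{equation}\label{e:acyclic}
\sigma^n(p)\prec p\quad\text{and}\quad\sigma^n(p)\not\sim_\cS p\qquad(n\ge1).
\end{equation}

(1) Suppose that $p\sim_{\R[\D]}q$ and $p\sim_\cS q$, and take $m,n$ as in \eqref{e:orbit}. By \eqref{e:acyclic}, either $m=n=0$ or $m,n\ge1$. In the second case, $p$ and $q$ are $\sim_\R$-equivalent to points of $U$, and these points coincide because $p\sim_\cS q$. So $p\sim_\R q$ in both cases. Now apply Lemma~\ref{l:dict}(1).
\smallskip

(2) Given an infinite set $B$, we construct a finite or infinite sequence of infinite sets $B\supseteq B_0\supseteq B_1\supseteq\cdots$ and injections $h_n:B_n\to\w$ such that
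\begin{itemize}
\item[(i)] $\sigma^n(p)=h_n(p)$ for all $p\in B_n^*$;
\item[(ii)] $h_n[B_n]$ is $\cS$-tame, with a minorant $\varphi_n$;
\item[(iii)] $h_m[B_n]$ and $h_n[B_n]$ are $\cS$-separated for $m<n$.
\end{itemize}
Start with a tame $B_0\subseteq B$ and $h_0=\mathrm{id}$. If $h_n[B_n]$ is separated from all members of $\D$, then $\sigma^{n+1}$ is nowhere defined on $B_n^*$, and we stop. Otherwise there are an infinite $Y\subseteq B_n$, a set $D\in\D$, and an $\cS$-map $g:h_n[Y]\to D$. Put $h_{n+1}=s_D\circ g\circ h_n$, and shrink $Y$ so that $h_{n+1}[Y]$ is tame.

To arrange (iii), treat each $m\le n$ in turn. If $h_m[Y]$ and $h_{n+1}[Y]$ are linked, then there is an injection $k$ from an infinite subset of $Y$ into $Y$ such that
$$h_m(p)\sim_\cS h_{n+1}(k(p))\quad\text{for all }p\in(\dom k)^*.$$
By \eqref{e:acyclic}, $k$ has only finitely many fixed points. Choose an infinite $Y'\subseteq\dom k$ disjoint from $k[Y']$. For $p\in(Y')^*$, discreteness shows that $h_{n+1}(k(p))$ is the only point of $h_{n+1}[Y]^*$ equivalent to $h_m(p)$. It lies outside $h_{n+1}[Y']^*$. Thus $h_m[Y']$ and $h_{n+1}[Y']$ are separated, and we replace $Y$ by $Y'$. The final set $Y$ is $B_{n+1}$.

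Choose an infinite $C\subseteq B$ almost contained in every $B_n$, and a finite-to-one $\varphi:C\to\w$ with $\varphi\le^*\varphi_n\circ h_n$ for all $n$. If $p,q\in C^*$ are $\sim_{\cS[\D]}$-equivalent, then $h_m(p)\sim_\cS h_n(q)$ for some $m,n$, by \eqref{e:orbit}. Then $m=n$ by (iii), and $p=q$ by (ii). So $C$ is $\cS[\D]$-discrete.

Let $g$ be an $\cS[\D]$-map and $p\in(C\cap\dom g)^*$. By \eqref{e:orbit}, $\sigma^n(g(p))=k(h_m(p))$ for some $m,n$ and some $\cS$-map $k$. By \eqref{e:acyclic}, the inequalities
$$g\ge k\circ h_m\ge\varphi_m\circ h_m\ge\varphi$$
hold on a member of $p$. Since $p$ was arbitrary, $g\ge\varphi$ at almost all points of $C\cap\dom g$. Thus $\varphi$ is a minorant of $C$ for $\cS[\D]$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:large}} First note that the $\cS_0$-tame sets are dense. Indeed, let $E$ run over a base of size $<\bb$, consisting of symmetric entourages, of a locally finite structure containing $\cS_0$. The functions $x\mapsto\min E(x)$ have a common finite-to-one $\le^*$-lower bound, which is a minorant of every infinite set. The functions $x\mapsto\max E(x)$ have a common $\le^*$-upper bound $\psi$. Any set in which $x<y$ implies $\psi(x)<y$ is discrete.

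Fix an unbounded family $(f_\alpha)_{\alpha<\bb}$ of increasing functions, and let $\G_0$ be given by Lemma~\ref{l:atlas} for $\cS_0$ and $f_0$. We recursively choose families $\D_\alpha,\B_\alpha\subseteq[\w]^\w$. Once they are chosen below an ordinal $\alpha\le\bb$, put
$$\D_{<\alpha}=\bigcup_{\gamma<\alpha}\D_\gamma,\qquad\cS_\alpha=\cS_0[\D_{<\alpha}],\qquad
\G_\alpha=\{C\in\G_0:\forall\gamma<\alpha\;\exists A\in\B_\gamma\;\;C\le_\gamma A\}.$$
Here and below, an ordinal $\gamma$ used as a subscript of a relation or as a prefix refers to $\cS_\gamma$. The families $\G_\alpha$ decrease, and each is closed under passing to infinite almost subsets. We maintain two conditions:
\begin{itemize}
\item[$(a_\alpha)$] if $\alpha<\bb$, then $\G_\alpha$ is an $\alpha$-coherent family of $\alpha$-tame sets;
\item[$(b_\alpha)$] the family $\G_\alpha\cup\D_{<\alpha}$ is dense.
\end{itemize}
Both hold for $\alpha=0$. The recursion stops when $\alpha=\bb$ or $\G_\alpha=\emptyset$.
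\smallskip

{\em Successor step.} Let $\alpha<\bb$ and $\G_\alpha\ne\emptyset$. For $C\in\G_\alpha$ and $D\in\D_{<\alpha}$, the set $e_D[C]\le_\alpha C$ is an $\alpha$-tame subset of $D$. Together with $(b_\alpha)$, this shows that the $\alpha$-tame sets are dense.

Call an infinite set $B$ {\em $\alpha$-wide} if, for every $\F\subseteq\G_\alpha$ with $|\F|<\cc$, it contains a member of $\G_\alpha$ that is $\alpha$-separated from all members of $\F$. A recursion of length at most $\cc$ gives a family $\D_\alpha\subseteq\G_\alpha$ of pairwise $\alpha$-separated $\alpha$-admissible sets such that every $\alpha$-wide set contains a member of $\D_\alpha$.

By Lemma~\ref{l:step}(2), we can apply Lemma~\ref{l:atlas} to $\cS_{\alpha+1}$ and $f_\alpha$, obtaining a family $\HH$. Let $\B_\alpha$ be a maximal subfamily of $\G_\alpha\cap\HH$ consisting of pairwise $\alpha$-separated sets. Its members are $(\alpha+1)$-discrete, and $\G_{\alpha+1}\subseteq\HH$. This gives $(a_{\alpha+1})$ and
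\begin{equation}\label{e:dom}
f_\alpha\le^*e_C\quad\text{for all }C\in\G_{\alpha+1}.
\end{equation}
By the density of $\HH$ and the maximality of $\B_\alpha$, each member of $\G_\alpha$ is $\alpha$-linked with a member of $\B_\alpha$. So it contains a member of $\G_{\alpha+1}$, and $(b_{\alpha+1})$ holds.

\begin{claim}\label{cl:split} Every $C\in\G_\alpha\setminus\G_{\alpha+1}$ is $\alpha$-linked with at least two members of $\B_\alpha$.
\end{claim}

\begin{proof} Suppose that $C\in\G_\alpha$ is linked with only one $A\in\B_\alpha$. Then every infinite subset of $C$ is linked with $A$. So the clopen set $W_{\cS_\alpha}(C,A)$ is dense in $C^*$, and hence equals $C^*$. By compactness, a cofinite subset of $C$ splits into finitely many pieces, each sent into $A$ by an $\cS_\alpha$-map. Since $C$ is discrete, the images of the pieces are almost disjoint. Therefore $C\le_\alpha A$, and $C\in\G_{\alpha+1}$.
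\end{proof}

{\em Limit step.} Let $\lambda\le\bb$ be a limit ordinal below which the recursion has not stopped. Then $\cS_\lambda=\bigcup_{\alpha<\lambda}\cS_\alpha$ and $\G_\lambda=\bigcap_{\alpha<\lambda}\G_\alpha$.

\begin{claim} Condition $(a_\lambda)$ holds.
\end{claim}

\begin{proof} Assume that $\lambda<\bb$. Every $C\in\G_\lambda$ is $\lambda$-discrete, and a common finite-to-one lower bound of its $\alpha$-minorants, one for each $\alpha<\lambda$, is a $\lambda$-minorant.

Let $C,A\in\G_\lambda$. If they are $\lambda$-separated, then $W_{\cS_\lambda}(C,A)$ is empty. Otherwise they are $\gamma$-linked for some $\gamma<\lambda$. For each $\delta\in[\gamma,\lambda)$ they then lie $\le_\delta$-below the same member of $\B_\delta$. That member is $(\delta+1)$-discrete, so $\sim_{\delta+1}$ and $\sim_\delta$ agree on $C^*\times A^*$. By induction, $\sim_\lambda$ and $\sim_\gamma$ agree there. Thus $W_{\cS_\lambda}(C,A)=W_{\cS_\gamma}(C,A)$ is clopen.
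\end{proof}

The next proof adapts the branching argument from the base matrix theorem of Balcar, Pelant and Simon \cite{BPS}.

\begin{claim} Condition $(b_\lambda)$ holds.
\end{claim}

\begin{proof} Suppose that an infinite set $B$ contains no member of $\G_\lambda\cup\D_{<\lambda}$. By $(b_\alpha)$, every infinite subset of $B$ contains a member of $\G_\alpha$, for each $\alpha<\lambda$. If $\lambda$ had countable cofinality, a pseudointersection of a decreasing sequence of such members would lie in $\G_\lambda$. So $\lambda$ has uncountable cofinality.

Given an infinite $C\subseteq B$ and $\alpha<\lambda$, shrink $C$ to a member of $\G_\alpha$. This member belongs to $\G_\gamma\setminus\G_{\gamma+1}$ for some $\gamma\in[\alpha,\lambda)$, so Claim~\ref{cl:split} applies to it. We can therefore choose sets $C_t$ and ordinals $\gamma_t<\lambda$, for $t\in2^{<\w}$, such that
\begin{itemize}
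\item $C_\emptyset=B$, and $\gamma_t>\gamma_u$ whenever $|t|>|u|$;
\item $C_{t0}$ and $C_{t1}$ are subsets of $C_t$ that belong to $\G_{\gamma_t+1}$ and lie $\le_{\gamma_t}$-below distinct members of $\B_{\gamma_t}$.
\end{itemize}
The ordinal $\beta=\sup_t\gamma_t<\lambda$ has cofinality $\w$. For each $r\in2^\w$, choose an infinite $C_r\subseteq B$ almost contained in all the sets $C_{r\restriction n}$. Then $C_r\in\G_\beta$.

Let $D\in\G_\beta$ and $\gamma<\beta$. Choose $n$ such that $\gamma_t\ge\gamma$ whenever $|t|\ge n$. Suppose that $D$ is $\gamma$-linked with $C_r$ and $C_{r'}$, where $r\ne r'$ and $r{\restriction}n=r'{\restriction}n$. If $t$ is the longest common initial segment of $r$ and $r'$, then $D$ is $\gamma_t$-linked with two members of $\B_{\gamma_t}$. This is impossible, since $D$ lies $\le_{\gamma_t}$-below one member of that pairwise separated family. So $D$ is $\gamma$-linked with $C_r$ for at most $2^n$ branches $r$.

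Consequently, each $D\in\G_\beta$ is $\beta$-linked with $C_r$ for only countably many $r$. Thus $B$ is $\beta$-wide and contains a member of $\D_\beta$, a contradiction.
\end{proof}

Let $\theta\le\bb$ be the stage at which the recursion stops. Then $\G_\theta=\emptyset$; for $\theta=\bb$ this follows from \eqref{e:dom} and the unboundedness of $(f_\alpha)_{\alpha<\bb}$. By $(b_\theta)$, the family $\D_{<\theta}$ is dense, so the finitary structure $\E=\R[\D_{<\theta}]$ is large. By Lemma~\ref{l:step}(1),
$$\R[\D_{<\alpha+1}]\cap\cS_\alpha=\R[\D_{<\alpha}]\quad\text{for all }\alpha<\theta.$$
Induction gives $\R[\D_{<\alpha}]\cap\cS_0=\R$ for all $\alpha\le\theta$. In particular, $\E\cap\cS_0=\R$.\qed

\subsection{Consequences} For a locally finite entourage $T$ on $\w$ (one for which all sets $T(x)$ and $T^{-1}(x)$ are finite), a coarse structure is {\em $T$-transversal} if each of its members shares only finitely many non-diagonal pairs with $T$. The following statement is \cite[Theorem 6.1]{Ban} without the hypothesis $\bb=\cc$.

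\begin{corollary} Every $T$-transversal finitary coarse structure $\R$ on $\w$ of weight $<\bb$ is contained in a large $T$-transversal finitary coarse structure.
\end{corollary}

\begin{proof} Let $\cS_0$ be the largest finitary substructure of the locally finite structure generated by $\R$ and $T$, and take $\E$ from Theorem~\ref{t:large}. For $E\in\E$ we have $E\cap T\in\E\cap\cS_0=\R$. So $E\cap T$ has only finitely many non-diagonal pairs.
\end{proof}

Our last corollary solves the problem posed at the end of \cite[\S6]{Ban}, with the largest possible number of structures.

\begin{corollary} There are exactly $2^\cc$ asymorphism types of large finitary coarse structures on $\w$.
\end{corollary}

\begin{proof} For $Y\subseteq\w$ let $M_Y=\{\{2n,2n+1\}:n\in Y\}$. Let $\cS_0$ be the least coarse structure controlling $M_\w$; it is finitary and has countable weight. For $p\in\w^*$, let $\R_p\subseteq\cS_0$ be the least coarse structure controlling all $M_Y$ with $Y\notin p$. It controls $M_Y$ only if $Y\notin p$, so the structures $\R_p$ are pairwise distinct. Theorem~\ref{t:large} yields $2^\cc$ distinct large finitary structures, and each asymorphism class contains at most $\cc$ of them. There are no more than $2^\cc$ families of entourages on $\w$.
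\end{proof}

\end{document}
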